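\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\La}{\Delta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the vanishing time behavior]{A short proof of the vanishing time behavior for the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$ and $0<m<\frac{n-2}{n}$. Hui and Kim proved that certain solutions of $u_t=\La u^m$ which start near a self-similar solution converge, after rescaling, to its profile or to zero at the extinction time, according to the value of the similarity exponent $\beta$. We give a short proof of this result, together with the theorems on profiles and on existence that support it. The two cases are separated by the position of the number $n-\frac2{1-m}$ relative to the smaller root of a quadratic. Convergence to the profile follows from a Gronwall inequality, and convergence to zero from scaling and the strong maximum principle. In both cases the proof also gives an exponential rate.
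\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cauchy problem
\begin{equation}\label{fde}
\left\{\begin{aligned}
u_t&=\La u^m&&\mbox{in }\R^n\times(0,T),\\
u(\cdot,0)&=u_0&&\mbox{in }\R^n
\end{aligned}\right.
\end{equation}
describes fast diffusion when $0<m<1$. For $m=\frac{n-2}{n+2}$ it is, up to a change of time scale, the Yamabe flow of the metric $u^{\frac4{n+2}}dx^2$. We work throughout in the range $n\ge3$, $0<m<\frac{n-2}n$, where a positive solution can vanish identically at a finite time $T$.

Convergence to Barenblatt solutions near this time was proved by P.~Daskalopoulos and N.~Sesum \cite{DS} and by A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~V\'azquez \cite{BBDGV}. M.~Fila, J.L.~V\'azquez and M.~Winkler \cite{FVW} found a continuum of other extinction rates when $m<\frac{n-4}{n-2}$. For the Yamabe flow, P.~Daskalopoulos, J.~King and N.~Sesum \cite{DKS} proved convergence to self-similar solutions which are not explicit. K.M.~Hui and S.~Kim \cite{HK} treated the whole subcritical range, and discovered a regime in which the rescaled solution tends to zero instead. Their main result is this dichotomy, stated below as Theorems \ref{thm-profile} and \ref{thm-zero}. It depends on the three other theorems of \cite{HK}, so we will prove all five. No statement of \cite{HK} is used.

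Let
\[
\mu=\frac2{1-m},\qquad \kappa=n-\mu>0,\qquad C_*=2m\kappa,\qquad
\beta_1=\frac{\mu}{2\kappa}=\frac1{n-2-nm},\qquad\beta_e=m\beta_1 .
\]
We will often use that $m\mu=\mu-2$ and $\kappa+m\mu=n-2$. Fix $T>0$, $\beta>\beta_e$ and $\alpha=\mu(\beta+\frac12)$. For $\lambda>0$ let $f_\lambda$ be the radial solution, constructed by S.Y.~Hsu \cite{Hsu1}, of
\begin{equation}\label{ellip}
\La f^m+\alpha f+\beta y\cdot\nabla f=0,\quad f>0\quad\mbox{in }\R^n,\qquad f(0)=\lambda^\mu .
\end{equation}
The same equation has the singular solution $\cC(y)=(C_*/|y|^2)^{\mu/2}$. The function
\[
U_\lambda(x,t)=(T-t)^\alpha f_\lambda\big((T-t)^\beta x\big)
\]
solves $u_t=\La u^m$. For a solution $u$ of \eqref{fde} we put
\[
\tilde u(y,\tau)=(T-t)^{-\alpha}u(x,t),\qquad y=(T-t)^\beta x,\qquad T-t=Te^{-\tau}.
\]
This change of variables takes $U_\lambda$ to $f_\lambda$, and the equation to
\begin{equation}\label{rescaled}
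\tilde u_\tau=\La\tilde u^m+\alpha\tilde u+\beta y\cdot\nabla\tilde u\qquad\mbox{in }\R^n\times(0,\infty).
\end{equation}

Linearizing \eqref{ellip} at $\cC$ leads to the polynomial
\begin{equation}\label{char}
\begin{aligned}
P(\gamma)&=\gamma^2-(\kappa-m\mu+2\kappa\beta)\gamma+2\kappa\\
&=\kappa(\mu-2\beta\gamma)-(\kappa-\gamma)(\gamma+m\mu).
\end{aligned}
\end{equation}
If
\[
\beta>\beta_0:=\max\Big(\beta_e,\ \frac{\sqrt{8\kappa}+m\mu-\kappa}{2\kappa}\Big),
\]
then $P$ has two roots $0<\gamma_1<\gamma_2$. Note that $\beta_0\le\beta_1$, because $\sqrt{8\kappa}\le\kappa+2$. Since $\kappa-2$ has the sign of $\frac{n-4}{n-2}-m$, the three cases of \cite{HK} read
\begin{align}
&\beta>\beta_1,\quad\mbox{or}\quad \kappa>2\ \mbox{ and }\ \beta_0<\beta\le\beta_1;\tag{C1}\label{C1}\\
&\kappa<2\ \mbox{ and }\ \beta_0<\beta<\beta_1;\tag{C2}\label{C2}\\
&\kappa<2\ \mbox{ and }\ \beta=\beta_1.\tag{C3}\label{C3}
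\end{align}

We begin with the two theorems on the profiles, \cite[Theorems 1.1 and 1.3]{HK}.

\begin{thm}[Second-order asymptotics]\label{thm-asymp}
Let $\beta>\beta_0$. There is a constant $B>0$ such that for every $\lambda>0$,
\[
f_\lambda(r)=\cC(r)\big\{1\pm B\lambda^{-\gamma}r^{-\gamma}+o(r^{-\gamma})\big\}\qquad\mbox{as }r=|y|\to\infty,
\]
where
\begin{enumerate}[(a)]
\item the sign is $-$ and $\gamma=\gamma_1$ under \eqref{C1};
\item the sign is $+$ and $\gamma=\gamma_1$ under \eqref{C2};
\item the sign is $-$ and $\gamma=\gamma_2=2$ under \eqref{C3}, and then $f_\lambda$ is the Barenblatt profile
\begin{equation}\label{barenblatt}
f_\lambda(r)=\Big(\frac{C_*}{C_*\lambda^{-2}+r^2}\Big)^{\mu/2}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[Ordering and integrability]\label{thm-order}
Let $\lambda_2>\lambda_1>0$.
\begin{enumerate}[(a)]
\item Under \eqref{C1}, $f_{\lambda_1}<f_{\lambda_2}$ in $\R^n$ and $f_{\lambda_1}-f_{\lambda_2}\notin L^1(\R^n)$.
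\item Under \eqref{C2}, $f_{\lambda_1}(r)>f_{\lambda_2}(r)$ for $r\ge R_0/\lambda_1$, where $R_0>0$ does not depend on $\lambda_1,\lambda_2$, and $f_{\lambda_1}-f_{\lambda_2}\in L^1(\R^n)$.
\item Under \eqref{C3}, $f_{\lambda_1}<f_{\lambda_2}$ in $\R^n$ and $f_{\lambda_1}-f_{\lambda_2}\in L^1(\R^n)$.
\end{enumerate}
\end{thm}

\begin{remark}
The cylindrical variables of Section \ref{sec-profiles}, the non-negative remainder $\Phi$ and the formula \eqref{z-formula} come from \cite{DKS,Hui,HK}. Two steps are shortened. The second form of $P$ in \eqref{char} reduces the sign analysis of \cite[Lemmas 2.3--2.5, Corollary 2.6]{HK} to Lemma \ref{lem-roots}. Writing the equation as a planar system with a stable node removes the case distinctions and the argument by contradiction in \cite[Lemma 2.7]{HK}.
\end{remark}

The solutions to be studied are provided by the next result, \cite[Theorem 1.4]{HK}.

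\begin{thm}[Existence]\label{thm-exist}
Let $\beta>\beta_e$, and suppose that for some $\lambda_0,\lambda_2>0$,
\begin{equation}\label{data}
0\le u_0\le U_{\lambda_2}(\cdot,0),\qquad u_0-U_{\lambda_0}(\cdot,0)\in L^1(\R^n).
\end{equation}
Then \eqref{fde} has a unique solution $u$. For $0<t<T$ it satisfies $0<u\le U_{\lambda_2}$,
\begin{equation}\label{AB}
u_t\le\frac{u}{(1-m)t},
\end{equation}
and $\|(u-U_{\lambda_0})(\cdot,t)\|_{L^1(\R^n)}\le\|u_0-U_{\lambda_0}(\cdot,0)\|_{L^1(\R^n)}$. If $u_0\ge U_{\lambda_1}(\cdot,0)$ for some $\lambda_1>0$, then $u\ge U_{\lambda_1}$.
\end{thm}

We now state the main result, \cite[Theorems 1.5 and 1.7]{HK}, with the rates which the proof supplies.

\begin{thm}[Convergence to a profile]\label{thm-profile}
Assume \eqref{C1}, \eqref{data} and $u_0\ge U_{\lambda_1}(\cdot,0)$, where $\lambda_2\ge\lambda_0\ge\lambda_1>0$. Then $\tilde u(\cdot,\tau)\to f_{\lambda_0}$ in $C^2(K)$ exponentially fast as $\tau\to\infty$, for every compact $K\subset\R^n$. If $\beta>\beta_1$, then $n\beta-\alpha=\kappa(\beta-\beta_1)>0$ and
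\begin{equation}\label{L1-rate}
\|\tilde u(\cdot,\tau)-f_{\lambda_0}\|_{L^1(\R^n)}\le T^{n\beta-\alpha}e^{-(n\beta-\alpha)\tau}\|u_0-U_{\lambda_0}(\cdot,0)\|_{L^1(\R^n)}\qquad\forall\tau>0.
\end{equation}
\end{thm}

\begin{thm}[Convergence to zero]\label{thm-zero}
Assume \eqref{C2}, \eqref{data} and $u_0\le\min\{U_{\lambda_1}(\cdot,0),U_{\lambda_2}(\cdot,0)\}$, where $\lambda_2>\lambda_1>0$. Then there are constants $C,\delta>0$, depending only on $n,m,\beta,\lambda_1,\lambda_2$, such that
\[
\|\tilde u(\cdot,\tau)\|_{L^\infty(\R^n)}\le Ce^{-\delta\tau}\qquad\forall\tau>0.
\]
\end{thm}

\begin{remark}\hspace{1cm}
\begin{enumerate}[(i)]
\item In \cite{HK} the only rate is \eqref{L1-rate}, and the convergence to zero is stated on compact sets.

\item The proofs of convergence to a profile in \cite{DKS,HK} use the weight $|y|^{\gamma_1-\kappa}$. As $P(\gamma_1)=0$, this weight gives a contraction with no rate, and the limit has to be identified by a further argument. We use $|y|^{\gamma-\kappa}$ with $P(\gamma)<0$, for which the distance to $f_{\lambda_0}$ decays by Gronwall's inequality. Ranges of power weights were used earlier for singular solutions in \cite{HK2}.

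\item The proof of convergence to zero in \cite{HK} follows the smallest $\lambda$ with $\tilde u(\cdot,\tau)\le f_\lambda$, extracts an eternal limit solution, and repeats the analysis for the limit. We show instead that after one unit of time the solution starting from $\min(f_{\lambda_1},f_{\lambda_2})$ lies below a rescaled copy of its own initial value, and we iterate. Using the minimum of two crossing steady states to prove instability is a classical idea; see C.~Gui, W.-M.~Ni and X.~Wang \cite{GNW} for the semilinear heat equation.

\item A single inequality, Proposition \ref{prop-contraction}, gives comparison, uniqueness, the $L^1$-contraction and the weighted decay. It is a weighted form of the uniqueness argument of M.A.~Herrero and M.~Pierre \cite{HP}. We do not need the existence theorem of \cite{Hsu2} or the contraction lemma of \cite{Hui}, on which \cite{HK} relies. Superharmonic weights decaying like $|x|^{2-n}$, and the deduction of positivity from \eqref{AB} and the weak Harnack inequality, appear in recent work of Hsu \cite{Hsu4} on singular eternal solutions.
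\end{enumerate}
\end{remark}

Theorems \ref{thm-asymp} and \ref{thm-order} are proved in Section \ref{sec-profiles}, Theorem \ref{thm-exist} in Section \ref{sec-exist}, and Theorems \ref{thm-profile} and \ref{thm-zero} in Section \ref{sec-extinction}.

\begin{notation}
As in \cite{HK}, a solution of \eqref{fde} is a positive classical solution with $u(\cdot,t)\to u_0$ in $L^1_{loc}(\R^n)$ as $t\to0$. Solutions of \eqref{rescaled} are understood in the same way. We write $B_R=\{|x|<R\}$, $\xi_+=\max(\xi,0)$, and $\chi_A$ for the indicator function of $A$. Integrals with no domain are over $\R^n$.
\end{notation}

\section{Asymptotics of the self-similar profiles}\label{sec-profiles}

\subsection{The profiles and the characteristic roots}

We start from the same result of Hsu as \cite{HK} does. Apart from textbook facts, it is the only result which we quote.

\begin{thm}[\cite{Hsu1,Hsu3}]\label{thm-hsu}
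Let $\beta>\beta_e$ and $\lambda>0$. Then \eqref{ellip} has a unique radial solution $f_\lambda$, and $f_\lambda(r)/\cC(r)\to1$ as $r\to\infty$.
\end{thm}

Uniqueness gives $f_\lambda(r)=\lambda^\mu f_1(\lambda r)$. Hence
\begin{equation}\label{f-g}
f_\lambda(r)=\cC(r)\,g\big(\log(\lambda r)\big)^{1/m},\qquad\mbox{where}\quad g(s)=\Big(\frac{f_1(e^s)}{\cC(e^s)}\Big)^m .
\end{equation}
With $D=d/ds$ and $s=\log r$ we have $\La(r^{-m\mu}g)=r^{-\mu}(D-m\mu)(D+\kappa)g$, so \eqref{ellip} becomes
\begin{equation}\label{g-eqn}
g''+(\kappa-m\mu)g'+C_*\beta\,(g^{1/m})'+m\mu\kappa\,(g^{1/m}-g)=0\qquad\mbox{in }\R .
\end{equation}
Here $g>0$ and $g(\infty)=1$. Both $g$ and $g'=mg\,(\mu+rf_1'/f_1)$ tend to $0$ as $s\to-\infty$.

\begin{lemma}\label{lem-roots}
We have $\gamma_1<\kappa$ under \eqref{C1}, and $\gamma_1>\kappa$ under \eqref{C2}.
\end{lemma}
\begin{proof}
By \eqref{char}, $P(\kappa)=2\kappa^2(\beta_1-\beta)$ and $\gamma_1<\sqrt{2\kappa}<\gamma_2$. If $\beta>\beta_1$, then $P(\kappa)<0$, so $\gamma_1<\kappa$. If $\kappa>2$, then $\gamma_1<\sqrt{2\kappa}<\kappa$. Under \eqref{C2} we have $P(\kappa)>0$ and $\kappa<\sqrt{2\kappa}<\gamma_2$, so $\kappa<\gamma_1$.
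\end{proof}

\subsection{The second-order term}

\begin{lemma}\label{lem-g}
Assume \eqref{C1} or \eqref{C2}. There is a constant $b\neq0$ with the sign of $\kappa-\gamma_1$ such that
\begin{equation}\label{g-limits}
e^{\gamma_1s}(g(s)-1)\to-b,\qquad e^{\gamma_1s}g'(s)\to\gamma_1b\qquad\mbox{as }s\to\infty.
\end{equation}
Under \eqref{C1}, $g<1$ and $g$ is strictly increasing on $\R$.
\end{lemma}
\begin{proof}
Put
\[
w=g-1,\qquad\Phi=(1+w)^{1/m}-1-\frac wm,\qquad z=w'+\gamma_2w+C_*\beta\Phi .
\]
By strict convexity $\Phi\ge0$, with equality only where $w=0$. Also $\Phi=O(w^2)$ as $s\to\infty$. Equation \eqref{g-eqn} reads $(D+\gamma_1)(D+\gamma_2)w=-C_*\beta\Phi'-m\mu\kappa\Phi$, that is,
\begin{equation}\label{system}
w'=-\gamma_2w+z-C_*\beta\Phi,\qquad z'=-\gamma_1z-a\Phi,
\end{equation}
where, by \eqref{char} and $P(\gamma_1)=0$,
\[
a=m\kappa(\mu-2\beta\gamma_1)=m(\kappa-\gamma_1)(\gamma_1+m\mu).
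\]
Since $w$, $\Phi$ and $z$ are bounded as $s\to-\infty$,
\begin{equation}\label{z-formula}
e^{\gamma_1s}z(s)=-a\int_{-\infty}^se^{\gamma_1t}\Phi(t)\,dt .
\end{equation}

As $s\to\infty$ we have $w\to0$, hence $\Phi\to0$, and then $z\to0$ by \eqref{z-formula}. In the coordinates $z$ and $p=w-z/(\gamma_2-\gamma_1)$, the system is $z'=-\gamma_1z+O(w^2)$, $p'=-\gamma_2p+O(w^2)$. So $N=z^2+p^2$ satisfies
\[
N'\le-2\gamma_1N+CN^{3/2}\le-\tfrac32\gamma_1N\qquad\mbox{for large }s .
\]
Therefore $\Phi=O(N)=O(e^{-3\gamma_1s/2})$, and $I=\int_\R e^{\gamma_1t}\Phi\,dt$ is finite and positive. By \eqref{system} and \eqref{z-formula}, the function $W=e^{\gamma_1s}w$ satisfies
\[
W'+(\gamma_2-\gamma_1)W=e^{\gamma_1s}(z-C_*\beta\Phi)\to-aI\qquad\mbox{as }s\to\infty .
\]
As $\gamma_2>\gamma_1$, this gives $W\to-b$ and $W'\to0$, with $b=aI/(\gamma_2-\gamma_1)$. This is \eqref{g-limits}.

Assume \eqref{C1}. Then $a>0$ by Lemma \ref{lem-roots}, so $z<0$ by \eqref{z-formula}, and $(e^{\gamma_2s}w)'<0$ by \eqref{system}. Integration from $-\infty$ gives $g<1$. By \eqref{g-eqn} we then have $g''>0$ wherever $g'=0$, so $g$ has no local maximum. Since $g>0=g(-\infty)$, it is strictly increasing.
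\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-asymp}}]
Parts (a) and (b), with $B=|b|/m$, follow from \eqref{f-g}, \eqref{g-limits} and Lemma \ref{lem-roots}. If $\beta=\beta_1$, then $\alpha=n\beta$ and $P(\gamma)=(\gamma-\kappa)(\gamma-2)$. The right-hand side of \eqref{barenblatt} satisfies $\nabla f^m+\beta_1yf=0$, and hence \eqref{ellip}. Expanding it at infinity gives (c), with $B=\mu C_*/2$.
\end{proof}

\subsection{Ordering of the profiles}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-order}}]
The ordering in (a) follows from \eqref{f-g} and Lemma \ref{lem-g}, and that in (c) from \eqref{barenblatt}. Under \eqref{C2} we have $b<0$. So by \eqref{g-limits} there is $R_0>0$ with
\begin{equation}\label{g-decreasing}
g'(s)<0\qquad\forall s\ge\log R_0,
\end{equation}
and \eqref{f-g} gives the ordering in (b). Finally, by Theorem \ref{thm-asymp}, $|f_{\lambda_1}-f_{\lambda_2}|$ is asymptotic to a positive multiple of $r^{-\mu-\gamma}$. It is thus integrable exactly when $\gamma>\kappa$. By Lemma \ref{lem-roots} this fails under \eqref{C1} and holds under \eqref{C2}. It holds under \eqref{C3} because $\gamma=2>\kappa$.
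\end{proof}

\section{Contraction and existence of solutions}\label{sec-exist}

In this section we prove the contraction inequality and deduce Theorem \ref{thm-exist}. The case $\sigma=0$ of the inequality contains the comparison principle: if $u_0\le v_0$, then $u\le v$.

\begin{prop}[Weighted $L^1$-contraction]\label{prop-contraction}
Let $u,v$ be solutions of \eqref{fde} whose initial values satisfy $(u_0-v_0)_+\in L^1(\R^n)$. Put $q=(u-v)_+$ and $h=(u^m-v^m)_+$. Let $0\le\sigma<n-2$ and $c_\sigma=\sigma(n-2-\sigma)$. Then for $0\le t_1<t_2<T$,
\begin{equation}\label{contraction}
\int q(x,t_2)|x|^{-\sigma}dx+c_\sigma\int_{t_1}^{t_2}\!\!\int h\,|x|^{-\sigma-2}dx\,dt\le\int q(x,t_1)|x|^{-\sigma}dx .
\end{equation}
\end{prop}
\begin{proof}
We have $q\in C([0,T);L^1_{loc})$ and $0\le h\le q^m$. Kato's inequality $\La H_+\ge\chi_{\{H>0\}}\La H$ (see \cite{K}), applied to $H=u^m-v^m$, gives $q_t\le\La h$ in distributions. Suppose that $0\le\varphi\in C_c(\R^n)$ and that $\La\varphi\le G$ in distributions, where $G$ is bounded and compactly supported. Mollifying $\varphi$ and $G$, we get
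\begin{equation}\label{tested}
\int q(x,t_2)\varphi\,dx\le\int q(x,t_1)\varphi\,dx+\int_{t_1}^{t_2}\!\!\int hG\,dx\,dt .
\end{equation}

\noindent{\bf Step 1.} Following \cite{HP}, we show that the averages of $h$ over large balls are small. Take $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and let $\eta_R(x)=\zeta(x/R)^\mu$. Since $\mu-2=m\mu$, we have $|\La\eta_R|\le CR^{-2}\eta_R^m$. Let $Q_R(t)=R^{-n}\int q\eta_R\,dx$. By H\"older's inequality,
\[
R^{-n}\int h\eta_R^m\,dx\le CQ_R^m\le C(1+Q_R).
\]
So \eqref{tested} with $\varphi=\eta_R$ and Gronwall's inequality give $1+Q_R(t)\le(1+Q_R(0))e^{CT/R^2}$. As $R\to\infty$ we have $Q_R(0)\to0$, and hence $Q_R\to0$ uniformly on $[0,T)$. Therefore
\begin{equation}\label{averages}
\sup_{0<t<T}R^{-n}\int_{B_R}h\,dx\to0\qquad\mbox{as }R\to\infty .
\end{equation}

\noindent{\bf Step 2.} For $j>1$ let $\psi_j=\min\big(j,\,|x|^{-\sigma},\,j|x|^{2-n}\big)$. This function is continuous, and it is superharmonic as a minimum of superharmonic functions. It equals $|x|^{-\sigma}$ on $A_j=\{j^{-1/n}<|x|<j^{1/n}\}$, and it equals $j|x|^{2-n}$ for large $|x|$. Thus for large $R$,
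\[
\La(\psi_j\eta_R)\le-c_\sigma|x|^{-\sigma-2}\chi_{A_j}+CjR^{-n}\chi_{B_{2R}} .
\]
Take $\varphi=\psi_j\eta_R$ in \eqref{tested} and let $R\to\infty$. The contribution of the last term vanishes by \eqref{averages}. Letting $j\to\infty$, we obtain \eqref{contraction} by monotone convergence.
\end{proof}

We will use three standard facts. The first two belong to the theory of uniformly parabolic equations \cite{LSU}, and the third is the weak Harnack inequality \cite[Theorem 8.18]{GT}.
\begin{itemize}
\item[(F1)] If $u_0$ lies between two positive constants, then \eqref{fde} has a solution for all $t>0$ which lies between the same constants.
\item[(F2)] Solutions of $u_t=\La u^m$, or of \eqref{rescaled}, which lie between two fixed positive constants in an open cylinder have uniformly bounded derivatives of each order on its compact subsets.
\item[(F3)] If $0\le H\in C^2(\R^n)$ and $\La H\le LH$ for a constant $L\ge0$, then $\int_{B_R}H\,dx\le C(n,L,R)\inf_{B_R}H$.
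\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-exist}}]
Uniqueness, the comparisons with $U_{\lambda_1}$ and $U_{\lambda_2}$, and the $L^1$ estimate follow from \eqref{contraction} with $\sigma=0$. It remains to construct a solution which satisfies \eqref{AB}.

Let $M=\|u_0\|_{L^\infty}+1$. For $0<\ve<1$ let $u_\ve\le M$ be the solution with initial value $u_0+\ve$ given by (F1). By comparison, $u_\ve$ decreases to a limit $u$ as $\ve\downarrow0$. For $\rho>1$ the function $\rho^{-\mu/2}u_\ve(x,\rho t)$ is a solution with a smaller initial value, so it lies below $u_\ve$. Differentiation at $\rho=1$ gives \eqref{AB} for $u_\ve$; this is the scaling argument of \cite{BC}. In particular,
\begin{equation}\label{elliptic-ineq}
\La u_\ve^m\le\frac{M^{1-m}}{(1-m)t}\,u_\ve^m .
\end{equation}

Let $J\subset(0,T)$ be a compact interval. By Theorem \ref{thm-hsu}, $U_{\lambda_0}\ge c(1+|x|)^{-\mu}$ on $\R^n\times J$ for some $c>0$, and this lower bound is not integrable. On the other hand, by \eqref{contraction},
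\[
\int(U_{\lambda_0}-u_\ve)_+(x,t)\,dx\le\|u_0-U_{\lambda_0}(\cdot,0)\|_{L^1(\R^n)} .
\]
So for every sufficiently large $R$ we have $M^{1-m}\int_{B_R}u_\ve^m\,dx\ge\int_{B_R}u_\ve\,dx\ge1$ for all $t\in J$ and all $\ve$. By \eqref{elliptic-ineq} and (F3), the $u_\ve$ have a common positive lower bound on $B_R\times J$. By (F2), $u$ is a positive classical solution in $\R^n\times(0,T)$ and satisfies \eqref{AB}.

To check the initial value, let $0\le\varphi\in C_c^\infty(\R^n)$. Testing the equation for $u_\ve$ and letting $\ve\to0$ gives $|\int(u-u_0)\varphi\,dx|\le tM^m\|\La\varphi\|_{L^1}$. Since $u\le u_\ve$, we also have $\limsup_{t\to0}\int(u-u_0)_+\varphi\,dx\le\ve\int\varphi\,dx$ for every $\ve$. The identity $|\xi|=2\xi_+-\xi$ now shows that $\int|u-u_0|\varphi\,dx\to0$ as $t\to0$.
\end{proof}

\section{Behavior near the extinction time}\label{sec-extinction}

Each half of the main result rests on one feature of the profiles. Under \eqref{C1} they lie below $\cC$. Under \eqref{C2} their ratio to $\cC$ decreases near infinity.

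\subsection{The monotone case (C1)}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-profile}}]
By Lemma \ref{lem-roots} we can choose $\gamma\in(\gamma_1,\gamma_2)$ with $\gamma\le\kappa$. Then $P(\gamma)<0$. Let $\sigma=\kappa-\gamma\in[0,n-2)$, and put
\[
E(t)=\int|u-U_{\lambda_0}|(x,t)\,|x|^{-\sigma}dx,\qquad \nu=\frac{c_\sigma}{2\kappa}=\frac{(\kappa-\gamma)(\gamma+m\mu)}{2\kappa}.
\]
We have $E(0)<\infty$, because $u_0-U_{\lambda_0}(\cdot,0)$ is bounded and integrable.

By \eqref{f-g} and Lemma \ref{lem-g}, every $f_\lambda$ lies below $\cC$. As $u\le U_{\lambda_2}$, both $u^{1-m}$ and $U_{\lambda_0}^{1-m}$ are therefore at most $2m\kappa(T-t)/|x|^2$. The mean value theorem gives
\[
|u^m-U_{\lambda_0}^m|\ge\frac{|x|^2}{2\kappa(T-t)}\,|u-U_{\lambda_0}| .
\]
Adding \eqref{contraction} for the pairs $(u,U_{\lambda_0})$ and $(U_{\lambda_0},u)$, we find
\[
E(t_2)+\int_{t_1}^{t_2}\frac{\nu E(t)}{T-t}\,dt\le E(t_1)\qquad\forall\,0\le t_1<t_2<T.
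\]
Thus $dE+\nu(T-t)^{-1}E\,dt\le0$ in the Stieltjes sense, so $(T-t)^{-\nu}E(t)$ is non-increasing. Hence $E(t)\le e^{-\nu\tau}E(0)$.

We now pass to the rescaled variables. We have $(n-\sigma)\beta-\alpha=\beta\gamma-\frac\mu2$, and $\nu+\beta\gamma-\frac\mu2=-\frac{P(\gamma)}{2\kappa}$ by \eqref{char}. Therefore
\begin{equation}\label{decay}
\int|\tilde u(y,\tau)-f_{\lambda_0}(y)|\,|y|^{-\sigma}dy=(T-t)^{\beta\gamma-\frac\mu2}E(t)\le T^{\beta\gamma-\frac\mu2}E(0)\,e^{\frac{P(\gamma)}{2\kappa}\tau}.
\end{equation}
If $\beta>\beta_1$, then $P(\kappa)=-2\kappa(n\beta-\alpha)<0$. We may then take $\gamma=\kappa$, and \eqref{decay} is \eqref{L1-rate}.

In all cases, \eqref{decay} shows that $\tilde u(\cdot,\tau)-f_{\lambda_0}$ decays exponentially in $L^1(B_R)$ for every $R$. Since $f_{\lambda_1}\le\tilde u\le f_{\lambda_2}$, it is bounded in $C^3(\overline{B_R})$ for $\tau\ge1$, by (F2) applied to the time translates of $\tilde u$. The interpolation inequality $\|H\|_{C^2}^{n+3}\le C\|H\|_{L^1}\|H\|_{C^3}^{n+2}$ on $B_R$ completes the proof.
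\end{proof}

\subsection{The non-monotone case (C2)}

For $\theta>0$ let $(S_\theta F)(y)=\theta^\mu F(\theta y)$. Since $m\mu+2=\mu$, applying $S_\theta$ at each time $\tau$ takes solutions of \eqref{rescaled} to solutions. The comparison principle holds for \eqref{rescaled}, as this equation is equivalent to \eqref{fde}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-zero}}]
Let $F=\min(f_{\lambda_1},f_{\lambda_2})$ and $R=R_0/\lambda_1$. By Theorem \ref{thm-order}(b), $F=f_{\lambda_2}<f_{\lambda_1}$ outside $B_R$. So Theorem \ref{thm-exist}, with $\lambda_0=\lambda_2$, gives a solution $v$ of \eqref{rescaled} with initial value $F$. By comparison, $\tilde u\le v\le F$.

For $i=1,2$ the function $H=f_{\lambda_i}-v\ge0$ solves the linear equation
\[
H_\tau=\La(a_iH)+\alpha H+\beta y\cdot\nabla H,\qquad a_i=m\int_0^1\big(sf_{\lambda_i}+(1-s)v\big)^{m-1}ds,
\]
and $a_i$ is smooth and positive for $\tau>0$. If $H$ vanished at a point $(y,1)$, then by the strong maximum principle it would vanish on $\R^n\times(0,1]$, and we would have $F\equiv f_{\lambda_i}$. This is false outside $B_R$ for $i=1$, and at the origin for $i=2$. Hence
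\begin{equation}\label{strict}
v(\cdot,1)<F\qquad\mbox{in }\R^n .
\end{equation}

By \eqref{f-g} and \eqref{g-decreasing}, $r^\mu F(r)$ is decreasing for $r\ge R$. So for $\frac12\le\theta<1$ we have $S_\theta F\ge F$ outside $B_{2R}$. On the compact set $\overline{B_{2R}}$, $S_\theta F\to F$ uniformly as $\theta\to1$. By \eqref{strict} we can therefore fix $\theta\in[\frac12,1)$ with
\[
v(\cdot,1)\le S_\theta F\qquad\mbox{in }\R^n .
\]
The two sides are the initial values of the solutions $v(\cdot,\tau+1)$ and $S_\theta v(\cdot,\tau)$. By comparison,
\[
\|v(\cdot,\tau+1)\|_{L^\infty}\le\|S_\theta v(\cdot,\tau)\|_{L^\infty}=\theta^\mu\|v(\cdot,\tau)\|_{L^\infty}\qquad\forall\tau\ge0 .
\]
Iterating, and using $\tilde u\le v\le F$, we get $\|\tilde u(\cdot,\tau)\|_{L^\infty}\le\theta^{\mu(\tau-1)}\|F\|_{L^\infty}$. This proves the theorem with $\delta=-\mu\log\theta$.
\end{proof}

\begin{thebibliography}{BBDGV}

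\bibitem[BC]{BC} P.~B\'enilan and M.G.~Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem[BBDGV]{BBDGV} A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~V\'azquez, \emph{Asymptotics of the fast diffusion equation via entropy estimates}, Arch. Ration. Mech. Anal. 191 (2009), 347--385.

\bibitem[DKS]{DKS} P.~Daskalopoulos, J.~King and N.~Sesum, \emph{Extinction profile of complete non-compact solutions to the Yamabe flow}, arXiv:1306.0859.

\bibitem[DS]{DS} P.~Daskalopoulos and N.~Sesum, \emph{On the extinction profile of solutions to fast diffusion}, J. Reine Angew. Math. 622 (2008), 95--119.

\bibitem[FVW]{FVW} M.~Fila, J.L.~V\'azquez and M.~Winkler, \emph{A continuum of extinction rates for the fast diffusion equation}, arXiv:1003.2872.

\bibitem[GT]{GT} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

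\bibitem[GNW]{GNW} C.~Gui, W.-M.~Ni and X.~Wang, \emph{On the stability and instability of positive steady states of a semilinear heat equation in $\R^n$}, Comm. Pure Appl. Math. 45 (1992), 1153--1181.

\bibitem[HP]{HP} M.A.~Herrero and M.~Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem[Hsu1]{Hsu1} S.Y.~Hsu, \emph{Singular limit and exact decay rate of a nonlinear elliptic equation}, Nonlinear Anal. 75 (2012), 3443--3455.

\bibitem[Hsu2]{Hsu2} S.Y.~Hsu, \emph{Existence and asymptotic behaviour of solutions of the very fast diffusion equation}, Manuscripta Math. 140 (2013), 441--460.

\bibitem[Hsu3]{Hsu3} S.Y.~Hsu, \emph{Exact decay rate of a nonlinear elliptic equation related to the Yamabe flow}, Proc. Amer. Math. Soc. 142 (2014), 4239--4249; arXiv:1211.3232.

\bibitem[Hsu4]{Hsu4} S.Y.~Hsu, \emph{Convergence of solutions of the fast diffusion equation to the singular eternal self-similar profiles}, arXiv:2611.39708.

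\bibitem[Hui]{Hui} K.M.~Hui, \emph{Asymptotic behaviour of solutions of the fast diffusion equation near its extinction time}, J. Math. Anal. Appl. 454 (2017), 695--715.

\bibitem[HK]{HK} K.M.~Hui and S.~Kim, \emph{Vanishing time behavior of solutions to the fast diffusion equation}, arXiv:1811.04410.

\bibitem[HK2]{HK2} K.M.~Hui and S.~Kim, \emph{Asymptotic large time behavior of singular solutions of the fast diffusion equation}, Discrete Contin. Dyn. Syst. 37 (2017), 5943--5977.

\bibitem[K]{K} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem[LSU]{LSU} O.A.~Ladyzhenskaya, V.A.~Solonnikov and N.N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, 1968.

\end{thebibliography}

\end{document}
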